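# A direct proof that K-promotion is equivalent to rowmotion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilks, Pechenik and Striker proved that plane partitions in an $a\times b\times c$ box under rowmotion are in equivariant bijection with $a\times b$ increasing tableaux with entries at most $a+b+c-1$ under K-promotion. We prove this directly from the definitions, with a closed formula for the bijection in each direction. The formula turns the definition of rowmotion into the statement that, during jeu de taquin, a box is emptied if and only if it is refilled. The proof uses no toggles, Bender–Knuth involutions or conjugacy theorem, and it works for every graded poset.

## 1. The theorem and previous work

Write $[c]$ for the chain $1<\dots<c$ and $J(Q)$ for the set of order ideals of a finite poset $Q$. *Rowmotion* sends $I\in J(Q)$ to the ideal generated by the minimal elements of $Q\setminus I$. An ideal is determined by its maximal elements, so

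$$I'=\operatorname{Row}(I)\quad\Longleftrightarrow\quad \max I'=\min(Q\setminus I). \tag{1}$$

For a finite poset $P$, let $\operatorname{Inc}^q(P)$ be the set of *increasing tableaux*, that is, strictly increasing maps $P\to[q]$. Let $\partial$ denote *K-promotion* on this set. It was introduced by Pechenik [P1] using the jeu de taquin of Thomas and Yong [TY], and we recall its definition in Section 2.

The main theorem of Dilks, Pechenik and Striker [DPS, §4.2] is the following.

**Theorem A.** *$J([a]\times[b]\times[c])$ under rowmotion is in equivariant bijection with $\operatorname{Inc}^{a+b+c-1}([a]\times[b])$ under K-promotion.*

### Previous proofs

The proof in [DPS] has four steps.

1. Factor K-promotion into K-Bender–Knuth involutions.
2. Match each involution, by a case analysis, with a product of toggles on a hyperplane.
3. Factor rowmotion into toggles, by a theorem of Cameron and Fon-Der-Flaass [CF].
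4. Show that the two toggle products are conjugate. Following Striker and Williams [SW], this uses a conjugacy lemma for Coxeter elements to relate each product to a third one, gyration.

Dilks, Striker and Vorland [DSV] extended this method to more general posets. Their work gives the analogue of Theorem A for every graded poset, as recorded by Mandel and Pechenik [MP]. Bernstein, Striker and Vorland [BSV] generalized it further.

Vorland [V] replaced step 4 by an explicit map, a multidimensional version of the *recombination* of Einstein and Propp [EP]. That route still needs steps 1–3 and an argument about commuting toggles. Pechenik later remarked that "it is difficult to describe the equivariant bijection explicitly", naming recombination as the best available tool [P2, §3]. Simple explicit correspondences are known for $c=1$; see [DWYZ, §3] and [GPSS, Lemma 3.1].

### What is new

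Let $P$ be a finite nonempty poset in which every maximal chain has $n$ elements. Let $r:P\to[n]$ be its rank function, with minimal elements of rank $1$. Fix $c\ge1$ and put $q=n+c$. We identify an ideal of $P\times[c]$ with its *height function*: the weakly decreasing map $h:P\to\{0,\dots,c\}$ for which the ideal is $\{(x,k):1\le k\le h(x)\}$.

**Theorem B.** *The formula*

$$\Phi(T)(x)=c+r(x)-\bigl(\partial^{-r(x)}T\bigr)(x) \tag{2}$$

*defines a bijection $\Phi:\operatorname{Inc}^q(P)\to J(P\times[c])$ with $\Phi\circ\partial=\operatorname{Row}\circ\,\Phi$. Its inverse is*

$$\Phi^{-1}(h)(x)=c+r(x)-\bigl(\operatorname{Row}^{r(x)}h\bigr)(x). \tag{3}$$

Theorem A is the case $P=[a]\times[b]$, where $r(i,j)=i+j-1$ and $n=a+b-1$.

The existence of an equivariant bijection was already known in this generality. The contribution here is the proof. It replaces all four steps above by one observation about sliding (Section 3) and one substitution (Section 4), and it relies on no outside result.

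Reading different positions at different times is the idea behind recombination [EP, V]. For a rectangle, the time shift in (3) amounts to recombining along two axes, up to one application of rowmotion. The new point is that this shift turns the sliding definition of $\partial$ directly into (1), so neither map needs to be factored.

## 2. Definitions

### K-promotion

Write $x\lessdot y$ when $y$ covers $x$, and call such elements *adjacent*. For $T\in\operatorname{Inc}^q(P)$, the tableau $\partial T$ is computed as follows.

- **Start.** Erase every label $1$, leaving *holes*.
- **Step $i$, for $i=2,\dots,q$.** Simultaneously, put an $i$ in every hole adjacent to an $i$, and turn every $i$ adjacent to a hole into a hole. We say that these labels *slide* into the adjacent holes.
- **Finish.** Fill the remaining holes with $q+1$, and subtract $1$ from every label.

For Young diagrams, step $i$ is the switching of short ribbons in [DPS, §2.1].

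For completeness, we recall why $\partial$ is a permutation of $\operatorname{Inc}^q(P)$. Let $F_i$ be the set of fillings of $P$ by holes and labels from $\{2,\dots,q\}$ that are strictly increasing when each hole is read as $i+\frac12$. The start is a bijection $\operatorname{Inc}^q(P)\to F_1$, and the finish is a bijection $F_q\to\operatorname{Inc}^q(P)$. Step $i$ exchanges the two ends of each cover joining a hole to an $i$, and it preserves the inequality along every other cover. So it maps $F_{i-1}$ to $F_i$, and the same rule gives its inverse.

This also shows that labels slide only downward, that the initial holes are minimal in $P$, and that the final holes are maximal in $P$.

### Boundary values

Form $\hat P$ by adjoining a least element $\hat0$ of rank $0$ and a greatest element $\hat1$ of rank $n+1$. From now on, covers are taken in $\hat P$. Each cover raises the rank by exactly $1$.

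Extend every tableau and every height function to $\hat P$ by

$$T(\hat0)=0,\qquad T(\hat1)=q+1,\qquad h(\hat0)=c,\qquad h(\hat1)=0.$$

The two new elements take no part in sliding. Tableaux are now exactly the strictly increasing integer functions on $\hat P$ with these boundary values, and height functions are exactly the weakly decreasing ones. Hence $T\mapsto c+r-T$ is a bijection between them. We use it only for the count

$$|\operatorname{Inc}^q(P)|=|J(P\times[c])|. \tag{4}$$

Let $I$ be the ideal with height function $h$. Looking at the elements directly below or above $(x,k)$ in $P\times[c]$ gives

$$
\begin{aligned}
\min\bigl((P\times[c])\setminus I\bigr)&=\{(x,h(x)+1):\ x\in P,\ \ h(w)>h(x)\text{ for all }w\lessdot x\},\\
\max I&=\{(x,h(x)):\ x\in P,\ \ h(x)>h(y)\text{ for all }y\gtrdot x\}.
\end{aligned}\tag{5}
$$

## 3. A box is emptied if and only if it is refilled

For $U\in\operatorname{Inc}^q(P)$ and a cover $x\lessdot y$ of $\hat P$, define the *gap*

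$$g_U(x,y)=U(y)-1-(\partial U)(x).$$

Call $x\in P$ *undisturbed in $U$* if it is never a hole during the computation of $\partial U$. In that case $(\partial U)(x)=U(x)-1$.

**Lemma.** *All gaps are nonnegative. For $x\in P$, the following are equivalent:*

- (a) *$g_U(w,x)>0$ for all $w\lessdot x$;*
- (b) *$x$ is undisturbed in $U$;*
- (c) *$g_U(x,y)>0$ for all $y\gtrdot x$.*

*Proof.* First take a cover $x\lessdot y$ with $x,y\in P$, and put $i=U(y)$. Each label moves only in its own step, so $i$ is the only label that can slide out of $y$.

Just before step $i$, the element $y$ still holds $i$, and $x$ either is a hole or holds a smaller label. In the first case $x$ receives $i$ from $y$. In the second case it keeps its smaller label. Later steps do not touch labels $\le i$, so the label of $x$ after step $i$ is $(\partial U)(x)+1$. Thus $g_U(x,y)\ge0$, with equality exactly when a label slides from $y$ to $x$.

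The remaining covers involve $\hat0$ or $\hat1$.

- We have $g_U(\hat0,y)=U(y)-1\ge0$, with equality exactly when $y$ is an initial hole.
- We have $g_U(x,\hat1)=q-(\partial U)(x)\ge0$, with equality exactly when $x$ is a final hole.

Therefore (a) fails exactly when $x$ is emptied, either at the start or by a slide. Likewise (c) fails exactly when a hole at $x$ is filled, either by a slide or at the finish. Each of these events occurs if and only if $x$ is a hole at some time. ∎

The fact that a disturbed box has both an incoming and an outgoing slide is also used, for another purpose, in [PP, §3].

## 4. Proof of Theorem B

Let $T\in\operatorname{Inc}^q(P)$. Define $h=\Phi(T)$ and $h'=\Phi(\partial T)$ by formula (2) on all of $\hat P$. Both take the value $c$ at $\hat0$ and the value $c+(n+1)-(q+1)=0$ at $\hat1$.

Fix $x\in\hat P$, and put $U=\partial^{-r(x)}T$ and $m=c+r(x)$. For any $w\lessdot x$ and any $y\gtrdot x$, formula (2) reads

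$$
\begin{aligned}
h(w)&=m-1-(\partial U)(w), &\qquad h(x)&=m-U(x),\\
h'(x)&=m-(\partial U)(x), & h'(y)&=m+1-U(y).
\end{aligned}
$$

Subtracting within each line gives

$$h(w)-h(x)=g_U(w,x),\qquad h'(x)-h'(y)=g_U(x,y). \tag{6}$$

**The map is well defined.** Gaps are nonnegative and $x$ is arbitrary, so the first identity in (6) shows that $h$ is weakly decreasing. Thus $\Phi(T)$ is a height function for every $T$. Let $I$ and $I'$ be the ideals with height functions $h$ and $h'$.

**It is equivariant.** Let $x\in P$. By (5) and (6), the complement of $I$ has a minimal element over $x$ exactly when condition (a) of the Lemma holds for $U$. Similarly, $I'$ has a maximal element over $x$ exactly when condition (c) holds for $U$.

By the Lemma, both conditions say that $x$ is undisturbed in $U$. In that case $(\partial U)(x)=U(x)-1$, so $h'(x)=h(x)+1$, and the two elements coincide. Hence

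$$\max I'=\min\bigl((P\times[c])\setminus I\bigr).$$

By (1), this means that $\Phi(\partial T)=\operatorname{Row}\Phi(T)$.

**It is bijective.** Equivariance and (2) give

$$\bigl(\operatorname{Row}^{r(x)}h\bigr)(x)=\Phi\bigl(\partial^{r(x)}T\bigr)(x)=c+r(x)-T(x).$$

So formula (3) recovers $T$ from $h$, and $\Phi$ is injective. By (4), it is bijective. ∎

This completes the proof of Theorem B, and hence of Theorem A for all $a,b,c$.

## 5. An example and two consequences

Take $P=[2]\times[3]$ and $c=2$, so that $q=6$ and $c+r=\left[\begin{smallmatrix}3&4&5\\4&5&6\end{smallmatrix}\right]$. The table shows a K-promotion orbit $T_t=\partial^tT_0$ and the corresponding rowmotion orbit

$$h_t(x)=c+r(x)-T_{t-r(x)}(x),$$

with $t$ taken modulo $6$. In $T_t$, the undisturbed boxes are underlined. In $h_t$, the positions where a cube can be added are underlined.

$$
\begin{array}{c|c|c}
t&T_t&h_t\\ \hline
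0&\begin{matrix}1&2&\underline4\\2&3&5\end{matrix}&\begin{matrix}\underline1&1&\underline0\\ \underline0&0&0\end{matrix}\\ \hline
1&\begin{matrix}1&2&3\\2&4&6\end{matrix}&\begin{matrix}2&\underline1&1\\ \underline1&\underline0&0\end{matrix}\\ \hline
2&\begin{matrix}1&2&5\\ \underline3&5&6\end{matrix}&\begin{matrix}2&2&\underline0\\2&\underline1&0\end{matrix}\\ \hline
3&\begin{matrix}1&\underline4&\underline5\\2&5&6\end{matrix}&\begin{matrix}2&2&\underline1\\2&2&\underline0\end{matrix}\\ \hline
4&\begin{matrix}1&3&4\\ \underline4&\underline5&6\end{matrix}&\begin{matrix}2&2&2\\ \underline1&1&1\end{matrix}\\ \hline
5&\begin{matrix}\underline2&\underline3&\underline5\\ \underline3&\underline4&\underline6\end{matrix}&\begin{matrix}2&\underline0&0\\2&0&0\end{matrix}
\end{array}
$$

A box $x$ is underlined in $T_t$ exactly when it is underlined in $h_{t+r(x)}$.

**Antichains record undisturbed boxes.** The proof shows that $x$ is undisturbed in $T$ if and only if $\operatorname{Row}^{r(x)+1}\Phi(T)$ has a maximal element over $x$. Summing over $x\in P$ and over a K-promotion orbit $\mathcal O$ gives

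$$\sum_{I\in\Phi(\mathcal O)}|\max I|=\sum_{T\in\mathcal O}\#\{x\in P: x\text{ is undisturbed in }T\}.$$

In the example, both sides equal $12$.

**Resonance with an explicit projection.** Step $i$ of K-promotion preserves both whether an $i$ is present and whether a hole is present. So the set of labels of $\partial T$ is that of $T$ shifted by $-1$ modulo $q$, as in [DPS, Lemma 2.1]. By (3), the set

$$L(h)=\bigl\{\,c+r(x)-(\operatorname{Row}^{r(x)}h)(x):x\in P\,\bigr\}\subseteq\mathbb Z/q\mathbb Z$$

satisfies $L(\operatorname{Row}h)=L(h)-1$. For $P=[a]\times[b]$, this recovers the resonance of rowmotion with frequency $a+b+c-1$ from [DPS], with no conjugating toggle element in the statement.
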